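# Direct proofs of polyhedrality and strong duality for cones of divisors ample in codimension k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brambilla, Dumitrescu, Postinghel and Santana Sánchez proved that the cones of divisors ample in codimension $k$ on a Mori dream space are closed, rational polyhedral, and unions of Mori chambers. We deduce this from the definition of a Mori dream space by one density argument. We also give an elementary proof of their second main theorem, strong duality for Mori dream blow-ups of projective space. This proof needs no knowledge of the Mori chambers.

## 1. Statements and previous work

We work over an algebraically closed field $\mathbb K$ of characteristic zero. Let $X$ be a normal projective $\mathbb Q$-factorial variety of dimension $n$ with $\operatorname{Pic}(X)_{\mathbb Q}=N^1(X)_{\mathbb Q}$. Write $\mathbb B(D)$ for the stable base locus of a rational class $D$.

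For $0\le k\le n-1$, let $D_k\subset N^1(X)_{\mathbb R}$ be the convex cone generated by the rational classes with $\dim\mathbb B(D)<n-k$, and let $\mathcal D_k$ be its closure. Thus $D_0=\operatorname{Eff}(X)$ and $D_1=\operatorname{Mov}(X)$. A rational point of $D_k$ is a nonnegative rational combination of generators, and $\mathbb B(D+D')\subset\mathbb B(D)\cup\mathbb B(D')$. So a rational class $D$ lies in $D_k$ exactly when $\dim \mathbb B(D)<n-k$.

An irreducible curve is *$k$-moving* if it belongs to an algebraic family whose irreducible members sweep out a variety of dimension at least $n-k$. Let $\mathcal C_k\subset N_1(X)_{\mathbb R}$ be the closed convex cone generated by these curves.

Following Hu and Keel [HK], $X$ is a *Mori dream space* if there are finitely many small $\mathbb Q$-factorial modifications $f_i:X\dashrightarrow X_i$, including the identity, such that each $\operatorname{Nef}(X_i)$ is generated by finitely many semiample classes and
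$$\operatorname{Mov}(X)=\bigcup_i M_i,\qquad M_i:=f_i^*\operatorname{Nef}(X_i).$$
The $M_i$ are the Mori chambers in $\operatorname{Mov}(X)$. Let $Z_i\subset X$ be the indeterminacy locus of $f_i$.

**Theorem A** ([BDPS, Theorems 1.1 and 3.3]). *Let $X$ be a Mori dream space and $0\le k\le n-1$. Then $D_k=\mathcal D_k$, and this cone is rational polyhedral and a union of Mori chambers. For $k\ge1$,*
$$D_k=\bigcup_{\dim Z_i<n-k}M_i .$$

**Theorem B** ([BDPS, Theorem 1.2]). *Suppose that the blow-up $X^n_s$ of $\mathbb P^n$ at $s$ general points is a Mori dream space. Then $\mathcal C_k=\mathcal D_k^\vee$ for $0\le k\le n-1$.*

### Previous proofs

Theorem A answers a question of Choi [Ch]. The cases $k=0,1,n-1$ go back to [HK], and Payne [P] proved polyhedrality for toric varieties. The proof in [BDPS] first shows that $D_k$ is a union of stable base locus chambers. It then quotes the theorem that the Mori chamber decomposition refines the stable base locus decomposition. Finally, it proves closedness by a separate argument on extremal rays.

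One can also adapt Payne's argument, using the description of stable base loci in [ADHL, §3.3.2]. That route needs finite generation of the Cox ring, and a further argument to recover the chambers.

The proof of Theorem B in [BDPS] rests on the following results:

- the effective and movable cones of $X^n_{n+3}$ and its base locus formulas [BDP1];
- the Mori chamber decomposition of $X^n_{n+3}$, obtained by wall-crossing for parabolic bundles [Ba, M2];
- the classification of Weyl cycles on $X^3_7$ and $X^4_8$ [BDP2];
- the Mori chamber decomposition of $X^4_8$, obtained from moduli of sheaves on a del Pezzo surface [M2, CCF].

The sequel [BDPS2] takes strong duality from [BDPS]. The recent paper [ACKM] treats the chambers of $X^n_{n+4}$ uniformly, again through moduli of sheaves. I know of no earlier proof of Theorem B that avoids the chamber decompositions.

### What is new

Only the proofs are new.

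For Theorem A we keep one observation from [BDPS], namely (1) below, and prove it directly. A density argument then gives all the assertions at once. It uses no stable base locus decomposition, refinement theorem, extremal rays or Cox ring.

For Theorem B we use none of the four results listed above. For $n+3$ points they are replaced by an inequality between two sections of a ruled surface and a parameter count. For $X^3_7$ and $X^4_8$ they are replaced by Cremona reduction of a curve class. Besides standard facts, we quote only the list of Mori dream spaces $X^n_s$ and the finiteness of two Weyl groups.

## 2. Proof of Theorem A

The case $k=0$ is the existence of the Mori chamber decomposition: $\operatorname{Eff}(X)$ is the union of finitely many rational polyhedral Mori chambers [HK, Proposition 1.11]. As in [BDPS], we take this as known. It is not used for $k\ge1$.

For a rational class $D\in M_i$,
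$$\mathbb B(D)\subset Z_i,\quad\text{with equality if $D$ is interior to } M_i. \tag{1}$$
Indeed, $f_i$ is small, so for divisible $m$ it identifies $|mD|$ with a complete base point free system on $X_i$. Hence $|mD|$ has no base points where $f_i$ is defined. If $D$ is interior, we may take the system on $X_i$ very ample. Then $|mD|$ defines $f_i$, which is therefore regular off the base locus.

Let $k\ge1$, and let $S$ be the union of the $M_i$ with $\dim Z_i<n-k$. It is closed, and $S\subset D_k$ by (1).

The cone $D_k$ is convex and contains the open ample cone. So its rational points lying on the boundary of no $M_i$ are dense in it. Since $D_k\subset\operatorname{Mov}(X)$, such a point $D$ is interior to some $M_i$. Then $\dim Z_i=\dim\mathbb B(D)<n-k$ by (1), so $D\in S$. Therefore
$$S\subset D_k\subset\mathcal D_k\subset\overline S=S .$$
This convex cone is generated by the finitely many rational generators of the chambers in $S$, so it is rational polyhedral. ∎

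*Remark.* In [BDPS] the condition on $f_i$ is worded in terms of the dimensions of flipped loci. Their proof identifies it with the condition $\dim Z_i<n-k$ used here.

## 3. Reductions for Theorem B

Let $X=X^n_s$ be the blow-up at $p_1,\dots,p_s$. Let $H,E_i$ be the hyperplane class and the exceptional divisors. Let $h,e_i$ be the classes of a general line and of a line in $E_i$.

The case $k=n-1$ is Kleiman's theorem. On a surface $\mathcal C_0$ is the nef cone, which settles $n=2$. For $n\ge3$, the variety $X^n_s$ is a Mori dream space exactly when $s\le n+3$ or $(n,s)\in\{(3,7),(4,8)\}$ [M1, M2, CT].

A general member of a $k$-moving family is not contained in a given closed set of dimension less than $n-k$. Hence $\mathcal D_k\subset\mathcal C_k^\vee$. In particular $\mathcal C_k^\vee$ has nonempty interior, so its rational points are dense in it. By biduality, it remains to prove:

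$$\textit{every rational class } D\in\mathcal C_k^\vee \textit{ satisfies } \dim\mathbb B(D)<n-k. \tag{$*$}$$

For $s<n+3$, blow up further points to get $\rho:X^n_{n+3}\to X$. A $k$-moving curve upstairs is either contracted or mapped to a $k$-moving curve. Also $\mathbb B(\rho^*D)=\rho^{-1}\mathbb B(D)$. So $(*)$ for $X^n_{n+3}$ implies $(*)$ for $X$.

## 4. The case of $n+3$ points

Put $N=n+3$, with $n\ge 3$. The marked surfaces below are projectivized quasi-parabolic bundles, and the inequalities $\sigma_L\ge0$ express parabolic semistability. This view of $X$ is due to Bauer [Ba]. The determinants $\theta_J$ appear in [CT], and the sets $X_\tau$ correspond to the spaces of extensions familiar from wall-crossing [Ba, MY]. We prove what we need about these objects.

### 4.1. Points of $X$ as marked ruled surfaces

Choose vectors representing the $p_i$. Their linear relations form a plane in $\mathbb K^N$, and a nonzero relation has at most one zero coordinate. After rescaling, this plane is spanned by $\mathbf 1=(1,\dots,1)$ and $t=(t_1,\dots,t_N)$, with the $t_i$ distinct. Thus $\mathbb P^n=\mathbb P(\mathbb K^N/\langle\mathbf 1,t\rangle)$, and $p_i$ is the class of the basis vector $\epsilon_i$.

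A *marked surface* is a $\mathbb P^1$-bundle over $\mathbb P^1$ with a point $y_i$ in the fibre over each $t_i$. Isomorphisms are taken over the base. For a section $L$, put
$$I_L=\{i:y_i\in L\},\qquad \nu(L)=|I_L|-L^2 .$$
Call $L$ *forbidden* in the following three cases:

- $L^2\le-3$;
- $L^2=-1$ and $|I_L|\ge2$;
- $L^2=1$ and $|I_L|\ge N-1$.

A forbidden section has $\nu(L)\ge3$. Call the surface *admissible* if its sections have odd self-intersection and none is forbidden. All its sections then have $\nu(L)\le N-3$.

An admissible surface is $\mathbb F_1$. Choose a fibre coordinate $y$ in which the negative section is $y=\infty$ and the sections of square $1$ are the graphs of polynomials of degree at most $1$. The admissible markings form an open set $U\subset(\mathbb P^1)^N$.

If $y\in U$ has finite coordinates, then $[y]$ is a point of $\mathbb P^n\setminus\{p_1,\dots,p_N\}$. Near $y_i=\infty$, put $u=1/y_i$ and $y'=\sum_{j\ne i}y_j\epsilon_j$. Then $[y]=[\epsilon_i+uy']$, and $y'\notin\langle\mathbf 1,t,\epsilon_i\rangle$ by admissibility.

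So $y\mapsto[y]$ lifts to a surjective morphism $U\to X$, under which $E_i$ pulls back to $u=0$. Its fibres are the orbits of the automorphisms $y\mapsto\alpha y+\beta+\gamma t$ of $\mathbb F_1$. Hence **the points of $X$ are the isomorphism classes of admissible surfaces**. A family of bundles of type $\mathcal O\oplus\mathcal O(-1)$ is locally trivial on the parameter space, so a family of admissible surfaces gives a morphism to $X$.

### 4.2. A polytope attached to each point

For $D=dH-\sum m_iE_i$ use the linear coordinates
$$a_i=d-m_i,\qquad \lambda=\sum a_i-2d .$$
Then $a_i=D\cdot(h-e_i)$ and $\lambda-a_i=D\cdot(nh-\sum_{j\ne i}e_j)$. These are the degrees of $D$ on lines through one point and on rational normal curves through $n+2$ points. Both families are $0$-moving.

We identify the affine space $\{\lambda=1\}$ with $\mathbb R^N$ by the coordinates $a_i$. Every nonzero class in $\mathcal C_k^\vee$ then has a positive multiple in the cube $[0,1]^N$. Write $\mathbf 1_J$ for the vertex of the cube with support $J$.

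Fix $x\in X$. For each section $L$ of its marked surface, put
$$\sigma_L(a)=L^2-\sum_{i\in I_L}a_i+\sum_{i\notin I_L}a_i .$$
For distinct sections, $(L-L')^2=0$ gives $L^2+L'^2=2L\cdot L'\ge2|I_L\cap I_{L'}|$. This yields the key inequality
$$\sigma_L+\sigma_{L'}\ge0\quad\text{on }[0,1]^N\qquad(L\ne L'). \tag{2}$$

Define
$$\Delta_x=\{a\in[0,1]^N:\ \sigma_L(a)\ge0\text{ for all }L\}.$$
The minimum of $\sigma_L$ on the cube is $-\nu(L)$. So only sections with $\nu(L)>0$ matter. They give finitely many functions $\sigma_L$, and $\Delta_x$ is a polytope.

Let $A$ be the ample class $H-\varepsilon\sum E_i$, with $\varepsilon>0$ small, rescaled to have $\lambda=1$. It satisfies all these inequalities strictly. Indeed, $H/(n+1)$ is interior to the cube, and there $(n+1)\sigma_L=(n+1)L^2+N-2|I_L|$. By admissibility this is positive unless $L^2=-1$ and $I_L=\{i\}$, in which case $\sigma_L=2m_i$. In particular $\dim\Delta_x=N$.

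For $q\ge-1$, let $\Lambda_q$ be the linear system on $\mathbb F_1$ of curves $P=yQ$, where $P,Q$ are polynomials on the base with $\deg P\le q+1$ and $\deg Q\le q$. It has dimension $2q+2$ and self-intersection $2q+1$. The system $\Lambda_{-1}$ consists of the negative section.

A member of $\Lambda_q$ is a section $L$ plus some number $g$ of fibres. If it contains $y_i$ for all $i\in J$, then $|J\setminus I_L|\le g$. Since $L^2=2q+1-2g$, we get
$$\sigma_L(\mathbf 1_J)=L^2-|J|+2|J\setminus I_L|\le 2q+1-|J|. \tag{3}$$

For $|J|=2q+3$, let $\theta_J$ be the determinant of the square linear system $P(t_i)=y_iQ(t_i)$, $i\in J$. It is a form of degree $q+1$ in $y$, invariant under translation by $\langle\mathbf 1,t\rangle$. It has degree at most one in $y_i$ for $i\in J$ and does not involve the other coordinates. So it is a global section of the class
$$(q+1)H-q\sum_{i\in J}E_i-(q+1)\sum_{i\notin J}E_i ,$$
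whose coordinates are $\lambda=1$, $a=\mathbf 1_J$. For $J=\{i\}$ it is the section defining $E_i$.

In the chart $u=1/y_i$, this section is the same determinant, with the $i$-th equation (if $i\in J$) written as $uP(t_i)=Q(t_i)$. Thus, for every $x\in X$, if $\theta_J(x)=0$ then some member of $\Lambda_q$ contains all $y_i$ with $i\in J$. By (3),
$$|J|\text{ odd and }\mathbf 1_J\in\Delta_x\quad\Longrightarrow\quad\theta_J(x)\ne0. \tag{4}$$

**Lemma 1.** *Every vertex of $\Delta_x$ is of the form $\mathbf 1_J$ with $|J|$ odd. Consequently $x\notin\mathbb B(D)$ for every rational $D\in\Delta_x$.*

*Proof.* Suppose a vertex $a$ lies in the relative interior of a positive-dimensional face $\Phi$ of the cube. The $\sigma_L$ vanishing at $a$ cut out $a$ in $\Phi$. If two distinct sections have $\sigma_L(a)=\sigma_{L'}(a)=0$, then (2) forces $\sigma_L+\sigma_{L'}$ to vanish on all of $\Phi$. So a single equation $\sigma_L=0$ cuts out $a$, and $\Phi$ is an edge. But then exactly one coordinate of $a$ is not an integer, which makes $\sigma_L(a)=0$ impossible.

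Hence $a=\mathbf 1_J$. If $|J|=2q+2$, some member of $\Lambda_q$ contains all $y_i$ with $i\in J$, and (3) contradicts $a\in\Delta_x$. So $|J|$ is odd.

A rational $D\in\Delta_x$ is a rational convex combination of vertices. By (4), the corresponding monomial in the $\theta_J$ is a section of a multiple of $D$ that does not vanish at $x$. ∎

### 4.3. Curves

The *type* of a section is the pair $\tau=(L^2,I_L)$. Let $X_\tau\subset X$ be the set of points whose surface has a section of type $\tau$.

**Lemma 2.** *Let $\tau=(\ell,I)$, with $\nu:=|I|-\ell>0$ and $X_\tau\ne\emptyset$. Then $X_\tau$ is irreducible and constructible. A dense subset of it is swept out by a family of complete irreducible curves contained in $X_\tau$.*

*Proof.* The elementary transformation at $y_i$ blows up $y_i$, contracts the old fibre, and marks its image. This operation is an involution. If $i\in I_L$, it lowers $L^2$ by one and removes $i$ from $I_L$. Otherwise it raises $L^2$ by one and adds $i$ to $I_L$. So it preserves $\nu(L)$.

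Transform at all $i\in I$. A surface with a section of type $\tau$ becomes $\mathbb F_\nu$, with no marked point on the negative section. Such a marking is a vector $z\in\mathbb K^N$. Let $T\subset\mathbb K^N$ be the open set of those $z$ for which transforming back gives an admissible surface. We obtain a morphism $\varphi:T\to X$ with image $X_\tau$.

The complement of $T$ has codimension at least two. Indeed, if $z\notin T$, the transformed surface has a forbidden section. The type $\tau$ is not forbidden, since $X_\tau\neq\emptyset$. So $(\mathbb F_\nu,z)$ has a section $L'$, other than the negative one, with $\nu(L')\ge3$. The sections of square $\nu+2b$ are graphs of fractions $P/Q$ with $\deg P\le\nu+b$ and $\deg Q\le b$, so they depend on $L'^2+1$ parameters. For each of the finitely many possible types of $L'$, the vectors $z$ in question therefore form a set of dimension at most
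$$(L'^2+1)+(N-|I_{L'}|)=N+1-\nu(L')\le N-2 .$$

Two points of $T$ have the same image exactly when they differ by an automorphism of $\mathbb F_\nu$, that is, by scaling and adding the values of a polynomial of degree at most $\nu$. These values form a subspace of dimension $\nu+1\le N-2$. Hence a general line in $\mathbb P(\mathbb K^N)$ lies in the projectivization of $T$, and $\varphi$ is nonconstant on it. The images of these lines form the required family. ∎

### 4.4. Proof of $(*)$

Let $D\in\mathcal C_k^\vee$ be rational and nonzero, rescaled to lie in the cube. Let $x\in\mathbb B(D)$. By Lemma 1, $D\notin\Delta_x$. So $\sigma_L(D)<0$ for some $\sigma_L$ defining a facet of $\Delta_x$. In particular $\nu(L)>0$. Let $\tau$ be the type of $L$, and let $C\subset X_\tau$ be a curve from Lemma 2.

Let $\mathbf 1_J$ be a vertex of this facet. At every $x'\in X_\tau$ there is a section $L'$ with $\sigma_{L'}(\mathbf 1_J)=\sigma_L(\mathbf 1_J)=0$. By (2) we get $\mathbf 1_J\in\Delta_{x'}$, and by (4) we get $\theta_J(x')\ne0$. Thus $\theta_J$ has no zero on $C$, and its class has degree zero on $C$.

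Intersection with $C$ therefore vanishes on the facet, and it is positive on $A$. So it is a positive multiple of $\sigma_L$, and $D\cdot C<0$. It follows that $C$ is not $k$-moving, so $\dim X_\tau<n-k$.

We have covered $\mathbb B(D)$ by finitely many sets $X_\tau$ of dimension less than $n-k$. ∎

## 5. The cases $X^3_7$ and $X^4_8$

Now $n\in\{3,4\}$, $s=n+4$ and $k\le n-2$.

The standard Cremona transformation centred at a set $\Gamma$ of $n+1$ of the points is a small modification from $X$ to another blow-up of $\mathbb P^n$ at $s$ points. On curve classes it acts by
$$\xi=\delta h-\sum\mu_ie_i\ \longmapsto\ \xi+\Big(\delta-\sum_{i\in\Gamma}\mu_i\Big)\Big((n-1)h-\sum_{i\in\Gamma}e_i\Big). \tag{5}$$
These maps and the permutations generate the finite Weyl group of type $E_7$ or $E_8$ [DO].

A *model* is a blow-up $X'$ obtained from $X$ by Cremona transformations and reorderings. There are finitely many, so we may assume that each is a blow-up at general points. We identify their divisors by strict transform, and their spaces $N_1$ by duality. Primes denote objects on $X'$. The cones $\mathcal C_k$ always refer to $X$.

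Cremona transformations of curve classes are also used in [DM, BDPS]. For $n=4$, the variety $Y$ below is the Fano model of [M2, CCF], but we need only its elementary construction.

### 5.1. A variety common to all models

The *special curves* of a model are the strict transforms of the lines $\ell_{ij}$ through $p_i,p_j$ and of the rational normal curves $R_j$ through all the points except $p_j$. Let $X^\circ\subset X$ be their complement.

Fix $\Gamma$, and call $\ell_{ij}$ an *edge* if $i,j\in\Gamma$. The blow-up of $\mathbb P^n$ at $\Gamma$ is toric. Its rays are $v_a$ for the coordinate hyperplanes and $-v_a$ for the $E_a$, where $a\in\Gamma$ and $\sum v_a=0$. A maximal cone is spanned by one $-v_b$ and $n-1$ of the $v_a$ with $a\ne b$. The other three points lie in the torus.

The Cremona map acts on the lattice by $-1$, and the cones containing at most one $v_a$ form a symmetric subfan. So it restricts to an isomorphism $X\setminus Z\cong X'\setminus Z'$, where $Z$ is the union of the strict transforms of the spans of $n-1$ points of $\Gamma$.

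A special curve other than an edge misses each component of $Z$:

- For a line, this holds because any $n+1$ of the points are independent.
- If $R_j$ passes through all $n-1$ spanning points, it holds because a rational normal curve meets a codimension-two linear space in length at most $n-1$.
- Otherwise $p_j$ is a spanning point. Projection from the other $n-2$ maps $R_j$ to a conic, which misses the image of the general point $p_j$.

By (5), the Cremona map exchanges the classes of $\ell_{ij}$ and $R_l$ when $\{i,j,l\}$ is the complement of $\Gamma$. It fixes the classes of the other special curves that are not edges. A special curve is the only irreducible curve in its class. Hence the map matches the non-edge special curves of $X$ with those of $X'$, and it is an isomorphism near them.

The special curves are pairwise disjoint. This is clear for two lines. A line lies in $Z$ for suitable $\Gamma$, so it misses every $R_j$. For two curves $R_j,R_l$, apply a Cremona map that turns one into a line.

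**If $n=3$**, then $Z$ is the union of the edges. So $Y:=X^\circ$ is the same for all models.

**If $n=4$**, each edge has normal bundle $\mathcal O(-1)^3$ and has a toric flip: blow it up and contract the exceptional $\mathbb P^1\times\mathbb P^2$ to $\mathbb P^2$. Every special curve $B$ is an edge in a model that agrees with $X$ near $B$. So we can flip all these disjoint curves. We obtain a smooth complete variety
$$Y=X^\circ\sqcup\bigsqcup_B\Pi_B,\qquad \Pi_B\cong\mathbb P^2,$$
in which a line of $\Pi_B$ has class $-[B]$.

Flipping the ten edges produces the fan with maximal cones $\langle v_a,v_b,-v_c,-v_d\rangle$, for distinct $a,b,c,d\in\Gamma$. This fan is symmetric, so the Cremona map becomes an isomorphism after these flips. It also matches the remaining special curves. So again $Y$ is the same for all models.

**Lemma 3.** *Let $X'$ be any model.*

(a) *The classes $h'$ and $h'-e_i'$ lie in $\mathcal C_0$.*

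(b) *Let $n=4$, and let $B'\subset X'$ be a special curve such that $\Pi_{B'}$ meets $X^\circ$. Then a general line of $\Pi_{B'}$ lies in $X^\circ$. In particular $-[B']\in\mathcal C_2$.*

(c) *The classes $e_i'$ lie in $\mathcal C_1$.*

*Proof.* (a) A general line, or a general line through $p_i'$, misses any given subset of codimension two in $X'$. So it lies in the open set where $X'$ and $X$ agree.

(b) Suppose $\Pi_{B'}\cap\Pi_B$ contains a curve, for some special curve $B\subset X$. Choose two points $p_i,p_j$ through which $B$ passes. In $Y$, the divisors $E_i$ and $E_j$ are negative on that curve, hence on every curve of $\Pi_{B'}\cong\mathbb P^2$. Then $\Pi_{B'}\subset E_i\cap E_j$, which misses $X^\circ$, a contradiction. So $\Pi_{B'}\setminus X^\circ$ is finite.

(c) A general line of $E_i'\cong\mathbb P^{n-1}$ lies in $X'^\circ$. This finishes the case $n=3$. If $n=4$, the line also misses $\Pi_B$, unless $\Pi_B$ is contained in $E_i'$ and meets $X'^\circ$.

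In that event, apply (b) with $X$ and $X'$ exchanged. A general line of $\Pi_B$ is then a curve in $E_i'\subset X'$, so its anticanonical degree is divisible by $3$. But this degree is $K_X\cdot B=1$, a contradiction. Hence general lines of $E'_i$ lie in $X^\circ$, where they sweep out a divisor. ∎

### 5.2. Cremona reduction

**Lemma 4.** *Write $\xi=\delta h'-\sum\mu_ie_i'$ in some model. Suppose the $n+1$ largest $\mu_i$ are nonnegative and have sum at most $\delta$. Then $\xi\in\mathcal C_1$. If all $\mu_i\ge0$, then $\xi\in\mathcal C_0$.*

*Proof.* A negative $\mu_i$ contributes a positive multiple of $e_i'\in\mathcal C_1$. So it suffices to treat $\mu_1\ge\dots\ge\mu_s\ge\mu_{s+1}:=0$. Then
$$\xi=\Big(\delta-\sum_{i\le n+1}\mu_i\Big)h'+\sum_{j=1}^s(\mu_j-\mu_{j+1})\gamma_j,\qquad \gamma_j=\min(j,n+1)\,h'-\sum_{i\le j}e_i' .$$
For $j\le n+1$, the class $\gamma_j$ is a sum of classes $h'-e_i'$, so it lies in $\mathcal C_0$.

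For $j>n+1$, sum the orbit of $h'$ under the group generated by the permutations and Cremona maps of the first $j$ points. The sum lies in $\mathcal C_0$ by Lemma 3(a), and it has positive $H'$-degree. It is invariant, so by (5) it is a positive multiple of $\gamma_j$. ∎

**Proof of $(*)$.** Let $V\subset X$ be an irreducible subvariety of codimension $k$. Since $\dim V\ge2$, it meets $X^\circ$, and we also regard it as a subvariety of $Y$. Let $\mathcal E$ be the finite set of exceptional divisors, of all models, that do not contain $V$.

*Claim: if $\xi\in N_1(X)_{\mathbb R}$ is nonnegative on $\mathcal E$, then $\xi\in\mathcal C_k$.*

Given the claim, Farkas' lemma writes every rational $D\in\mathcal C_k^\vee$ as a nonnegative rational combination of members of $\mathcal E$. So $V\not\subset\mathbb B(D)$. As $V$ is arbitrary, $(*)$ follows.

To prove the claim, choose a model in which $\delta=H'\cdot\xi$ is minimal, ordered so that $\mu_1\ge\dots\ge\mu_s$. By (5) and minimality,
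$$\delta\ge\mu_1+\dots+\mu_{n+1}.$$
Since $\mu_i=E_i'\cdot\xi$, the inequality $\mu_i<0$ forces $V\subset E_i'$. In particular no $\mu_i$ is negative when $k=0$. So Lemma 4 proves the claim whenever $\mu_{n+1}\ge0$.

Suppose $\mu_{n+1}<0$. Then $V$ lies in the four divisors $E'_{n+1},\dots,E'_{n+4}$, which are disjoint on $X'^\circ$. Hence $n=4$, $k=2$, and $V=\Pi_{B'}$ for a special curve $B'$ through $p_5',\dots,p_8'$. Thus $B'=R_j'$ for some $j\le4$. This curve misses $E_j'$, so $V\not\subset E_j'$ and $\mu_j\ge0$.

Put $c=-\mu_5>0$. Adding $c[R_j']$ to $\xi$ raises both $\delta$ and $\mu_1+\dots+\mu_5$ by $4c$. It makes the first five multiplicities nonnegative and leaves the last three nonpositive. So $\xi+c[R_j']\in\mathcal C_1$ by Lemma 4. Since $-[R_j']\in\mathcal C_2$ by Lemma 3(b), we conclude that $\xi\in\mathcal C_2$.

This proves the claim and completes the proof of Theorem B. ∎
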